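\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Lump type solutions of the KP-I equation]{A short proof of the classification of lump type solutions to the KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The traveling waves of the KP-I equation solve an elliptic Boussinesq equation. A theorem of Liu-Wei-Yang states that every real solution with algebraic decay has a polynomial tau function of degree $k(k+1)$. We give a short, self-contained proof which uses neither inverse scattering nor the Boussinesq hierarchy. The integer $k$ comes from following one eigenfunction of the Lax pair around a large circle. The Darboux transformation built on this eigenfunction lowers $k$ by one, and $k$ such steps express the tau function as a Gram determinant with polynomial entries.
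\end{abstract}
\maketitle

\section{Introduction}

The KP-I equation
\[
\partial_x\left(\partial_tU+\partial_x^3U+3\partial_x(U^2)\right)-\partial_y^2U=0
\]
was introduced by Kadomtsev and Petviashvili \cite{KP} as a model for weakly transverse long waves. Its traveling waves $U=u(x-t,y)$ are the solutions of the Boussinesq equation
\begin{equation}\label{Bous}
\partial_x^2\left(\partial_x^2u+3u^2-u\right)-\partial_y^2u=0\quad\text{in }\R^2 .
\end{equation}
This equation is integrable. Its Lax pair goes back to Zakharov \cite{Z}, and an inverse scattering theory was developed in \cite{DTT}.

\medskip

It is customary to write $u=2\partial_x^2\ln\tau$. The choice $\tau=x^2+y^2+3$ gives the classical lump \cite{MZ,SA}, whose nondegeneracy was proved in \cite{LW}. Real solutions whose tau functions are polynomials of degree $k(k+1)$ were constructed in \cite{PS,GPS}. On the variational side, de Bouard-Saut \cite{dBS1,dBS2} proved that ground states exist and that finite energy solutions decay quadratically. Gravejat \cite{Gr} found their precise asymptotics.

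\medskip

A real valued $C^4$ solution of \eqref{Bous} is said to be of \emph{lump type} if
\begin{equation}\label{decay}
|u(x,y)|\le C(1+x^2+y^2)^{-\alpha}\quad\text{for some }C,\alpha>0 .
\end{equation}
The purpose of this paper is to give a new proof of the main theorem of Liu-Wei-Yang \cite{LWY}.

\begin{theorem}\label{main}
Let $u$ be a lump type solution of \eqref{Bous}. Then there are an integer $k\ge0$ and a positive polynomial $\tau(x,y)$ of degree $k(k+1)$ such that $u=2\partial_x^2\ln\tau$. Moreover,
\[
\int_{\R^2}u^2=\frac{4\pi}{3}k(k+1).
\]
\end{theorem}

The proof also gives a determinant formula for $\tau$, see \eqref{gram}. As in \cite{LWY}, the theorem implies that the lump is the only ground state up to translation. The separate result of \cite{LWY} on even solutions is not considered here.

\medskip

The proof in \cite{LWY} has two parts. Rationality of $u$ is obtained from the robust inverse scattering transform of Bilman-Miller \cite{BM}, through a study of the Beals-Coifman solutions as functions of the spectral parameter. The degree is then found by following the Boussinesq hierarchy on a Calogero-Moser locus, in the manner of Airault-McKean-Moser \cite{AMM}.

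Our argument replaces both parts and needs only one eigenfunction. We define $\tau$ directly as the exponential of a potential, and write its growth rate as $\nu(\nu+1)$, where $\nu\geq0$ is a real number determined by $\int u^2$. At a suitable eigenvalue, the Lax pair reduces near infinity to the Euler equation
\[
m''=\nu(\nu+1)z^{-2}m,\qquad z=x+iy .
\]
This produces an eigenfunction which, apart from an exponential factor, behaves like $z^{-\nu}$. It is single valued on $\R^2$, so $\nu$ is an integer. The binary Darboux transformation associated with it gives another real, smooth, decaying solution, with $\nu$ replaced by $\nu-1$. After $\nu$ steps we reach the zero solution, and this forces $\tau$ to be a polynomial.

\medskip

The individual tools are classical. Binary Darboux transformations and their Gram determinants are described in \cite{MS}. They were used to construct KP-I lumps in \cite{ACTV,CZ}, and B\"acklund transformations between explicit lump type solutions appear in \cite{LW,LWY2}. Winding numbers were attached to KP-I lumps in \cite{VA}. The idea of classifying potentials by descending to zero through Darboux transformations is taken from the theory of rational KdV potentials \cite{AM,DG}. The integral equation in Section 3 is Levinson's \cite{Le}, and the decay bootstrap in Section 2 is of the kind used in \cite{dBS2,LWY}. Our contribution is to construct the decaying eigenfunction for an arbitrary lump type solution, and to show that the descent stays in this class. Apart from standard facts on Sobolev spaces, Fourier transforms and linear ODEs, the only result quoted in the proof of Theorem \ref{main} is the Marcinkiewicz multiplier theorem.

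\medskip

Section 2 defines the tau function and gives its asymptotics. In Section 3 we construct the eigenfunction and show that $\nu$ is an integer. Section 4 carries out the descent and completes the proof.

\section{The tau function and its asymptotics}

To simplify the constants, we replace $u$ by $12u(\sqrt{12}\,x,\sqrt{12}\,y)$. This multiplies $\int u^2$ by $12$, rescales the variables in $\tau$, and turns \eqref{Bous} into
\begin{equation}\label{B}
Pu+3\partial_x^2(u^2)=0,\qquad P:=\partial_x^4-12\Delta .
\end{equation}
From now on, lump type solutions are understood to solve \eqref{B}. We write $z=x+iy$ and $r=|z|$. We denote by $\cO^s$ the class of smooth functions which, together with each of their derivatives, are $O((1+r)^{-s})$. The same notation is used for functions defined only for $r\ge1$.

The symbol of $P$ is $p(\xi)=\xi_1^4+12|\xi|^2$. We shall use several times the following Liouville property. If the symbol of a constant coefficient operator vanishes only at $\xi=0$, then every tempered distribution in its kernel is a polynomial, because its Fourier transform is supported at the origin.

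\begin{lemma}\label{mult}
For $j,l\in\{1,2\}$, let $T=T_{jl}$ be the Fourier multiplier with symbol $\xi_j\xi_l/p$.
\begin{enumerate}
\item[(a)] The operators $T$ and $\nabla T_{11}$ are bounded on $L^q(\R^2)$ for $1<q<\infty$.
\item[(b)] $T$ maps $\cO^s$ into $\cO^t$ if $0<t<s\le2$, and into $\cO^2$ if $s>2$.
\item[(c)] If $f\in\cO^4$ and $\int f=0$, then $Tf\in\cO^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Marcinkiewicz theorem \cite[Chapter IV, \S6]{St} says that a function $a$, smooth off the axes, is an $L^q$ multiplier for $1<q<\infty$ if $a$, $\xi_1\partial_1a$, $\xi_2\partial_2a$ and $\xi_1\xi_2\partial_1\partial_2a$ are bounded. Since $p$ is a sum of nonnegative monomials, this applies to every bounded quotient of a monomial by $p$. Now (a) follows from $|\xi_j\xi_l|\le p$ and $|\xi_1^2\xi_j|\le p$.

Let $K$ be the inverse Fourier transform of $b=\xi_j\xi_l\,p^{-1}(1+|\xi|^2)^{-2}$. For every multi-index $\gamma$,
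\[
|\partial^\gamma b|\le C_\gamma|\xi|^{-|\gamma|}\ \text{ if }|\xi|\le1,\qquad
|\partial^\gamma b|\le C_\gamma|\xi|^{-4}\ \text{ if }|\xi|\ge1 .
\]
In particular, $K$ and $\nabla K$ are bounded. For $r\geq1$, cut the Fourier integrals smoothly at $|\xi|\sim1/r$. Estimating the inner part directly, and integrating by parts four times in the outer part, we get
\[
|K|\le C(1+r)^{-2},\qquad|\nabla K|\le C(1+r)^{-3}.
\]
If $f\in\cO^s$ with $s>0$, then $f\in W^{4,q}$ for large $q$, and $Tf=K*(1-\Delta)^2f$ by density. Thus each derivative of $Tf$ has the form $K*F$ with $F\in\cO^s$. The convolution of $(1+r)^{-2}$ and $(1+r)^{-s}$ is $O(r^{-s}\ln r)$ at infinity if $s\le2$, and $O(r^{-2})$ if $s>2$. This proves (b).

In case (c) we also have $\int F=0$, so
\[
K*F(z)=\int_{\R^2}\big(K(z-\zeta)-K(z)\big)F(\zeta)\,d\zeta .
\]
For large $r$, the region $|\zeta|\le r/2$ contributes at most $Cr^{-3}\int|\zeta||F|$, and its complement contributes $O(r^{-4}\ln r)$.
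\end{proof}

\begin{proposition}\label{pot}
Let $u$ be a lump type solution. Then $u\in\cO^2$. Set $n=\frac1{32\pi}\int u^2$. There is a smooth real function $\phi$ such that
\begin{equation}\label{phi}
u=2\phi_{xx},\qquad \phi=2n\ln r+o(1)\ \text{ as }r\to\infty,
\end{equation}
and
\begin{equation}\label{E}
E(\phi):=P\phi+6\phi_{xx}^2=0 .
\end{equation}
Moreover,
\begin{equation}\label{asy}
\nabla^2\phi\in\cO^2,\qquad\nabla^3\phi\in\cO^3,\qquad
\phi_{xx}-i\phi_{xy}+2nz^{-2}\in\cO^3\ \ (r\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Fix $q>\max(2,1/\alpha)$, so that $u,u^2\in L^q$. The function $u-3T_{11}(u^2)$ lies in $L^q$ and is annihilated by $P$. By the Liouville property,
\begin{equation}\label{fix}
u=3T_{11}(u^2).
\end{equation}
If $u\in W^{j,q}$, then $u^2\in W^{j,q}$, and Lemma \ref{mult}(a) gives $u\in W^{j+1,q}$. Hence all derivatives of $u$ are bounded. The interpolation inequality $\|u\|_{C^j}^2\le C\|u\|_{C^0}\|u\|_{C^{2j}}$ on unit discs, together with \eqref{decay}, gives $u\in\cO^\alpha$. By \eqref{fix} and Lemma \ref{mult}(b), $u\in\cO^s$ implies $u\in\cO^{3s/2}$ when $s\le1$, and $u\in\cO^2$ when $s>1$. After finitely many steps we obtain $u\in\cO^2$.

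Let $\phi_0=n\ln(1+r^2)$ and $f=-\frac32u^2-P\phi_0$. Since $\Delta\phi_0=4n(1+r^2)^{-2}$, we have $f\in\cO^4$ and
\[
\int f=-\frac32\int u^2+48\pi n=0 .
\]
Thus $\hat f$ is Lipschitz, vanishes at $0$ and decays rapidly, so $\hat f/p$ is integrable. Its inverse Fourier transform $\phi_1$ is real and smooth, and tends to zero at infinity. By Lemma \ref{mult}(c), $\partial_j\partial_l\phi_1=-T_{jl}f\in\cO^3$.

Put $\phi=\phi_0+\phi_1$. Then $\phi=2n\ln r+o(1)$, and \eqref{asy} follows from the identity $(\partial_x-i\partial_y)\partial_x\ln r^2=-2z^{-2}$. Finally, $P\phi=-\frac32u^2$, so $2\phi_{xx}-u$ is annihilated by $P$. It tends to zero at infinity, hence it vanishes. This also gives \eqref{E}.
\end{proof}

We call $\tau:=e^\phi$ the \emph{tau function} of $u$. The real number $\nu\ge0$ defined by
\[
\nu(\nu+1)=2n
\]
will be called the \emph{index} of $u$. If $\nu=0$, then $u=0$ and $\tau=1$.

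\section{The Lax pair and the integrality of the index}

For any smooth real function $\phi$, put $u=2\phi_{xx}$ and
\[
S=2i\partial_y+\partial_x^2+u,\qquad L=\partial_x^3+a\partial_x+b,
\]
where $a=3(\phi_{xx}-1)$ and $b=\frac32\phi_{xxx}-3i\phi_{xy}$. The commutator $[S,L]$ equals
\[
(2a_x-3u_x)\partial_x^2+(2ia_y+a_{xx}+2b_x-3u_{xx})\partial_x+(2ib_y+b_{xx}-u_{xxx}-au_x).
\]
The first two coefficients vanish, and evaluating the third gives
\begin{equation}\label{comm}
[S,L]=-\tfrac12\partial_xE(\phi).
\end{equation}

Now let $\phi$ be given by Proposition \ref{pot}, so that $S$ and $L$ commute. We consider the system
\begin{equation}\label{lax}
S\psi=0,\qquad L\psi=-2\psi .
\end{equation}
The eigenvalue $-2$ is chosen because $L+2=(\partial_x-1)^2(\partial_x+2)$ has a double factor when $\phi=0$.

For $\Psi=(\psi,\psi_x,\psi_{xx})^T$, the second equation reads $\Psi_x=A\Psi$. The first equation and its first two $x$-derivatives then read $\Psi_y=B\Psi$. Here $A$ and $B$ are smooth matrices, bounded with all their derivatives. Any value of $\Psi$ at one point determines a unique solution of \eqref{lax} on all of $\R^2$. Indeed, solve $\Psi_y=B\Psi$ on the vertical line through that point, and then solve $\Psi_x=A\Psi$ on each horizontal line. The function $S\psi$ lies in the kernel of $L+2$ and has zero Cauchy data on the vertical line, so it vanishes.

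The following proposition is the main step of the proof.

\begin{proposition}\label{eig}
The index $\nu$ of a lump type solution is an integer. Moreover, \eqref{lax} has a solution $\psi=e^{x+iy/2}m$ such that $m$ and all its derivatives are bounded and, as $r\to\infty$,
\begin{equation}\label{masy}
m=z^{-\nu}(1+o(1)),\qquad m_x=O(r^{-\nu-1}),\qquad m_{xx}=O(r^{-\nu-2}).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Diagonalization near infinity.} In terms of $m$, the system \eqref{lax} is
\begin{gather}
m_y=im_x+\tfrac i2(m_{xx}+um),\label{m1}\\
m_{xxx}+3m_{xx}+\tfrac32um_x+\left(3\phi_{xx}-3i\phi_{xy}+\tfrac32\phi_{xxx}\right)m=0.\label{m2}
\end{gather}
We work in $r\ge1$, and write $\equiv$ for equality up to a term
\[
c_0m+c_1m_x+c_2m_{xx},\qquad c_0\in\cO^3,\quad c_1,c_2\in\cO^2,
\]
with coefficients independent of $m$. Such relations can be differentiated in $x$, since $c_2m_{xxx}\equiv0$ by \eqref{m2}. Note that $(um)_x\equiv0$ and $(z^{-2}m)_x\equiv0$, and that $(z^{-2}m)_y\equiv0$ by \eqref{m1}. Set
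\[
h=m_{xx}-2nz^{-2}m,\qquad v=m_x+\tfrac13h .
\]
By \eqref{m2} and \eqref{asy}, we have $h_x\equiv m_{xxx}\equiv-3h$. Differentiating \eqref{m1} twice in $x$, we find
\[
m_{xy}\equiv im_{xx}-\tfrac{3i}2h=2inz^{-2}m-\tfrac i2h,\qquad h_y\equiv m_{xxy}\equiv\tfrac{3i}2h .
\]
In terms of differentials, these relations and \eqref{m1} give
\begin{equation}\label{diff}
\begin{gathered}
dm=v\,dz+O\left(|h|+r^{-2}|m|\right),\\
dv\equiv\nu(\nu+1)z^{-2}m\,dz,\qquad dh\equiv\left(-3\,dx+\tfrac{3i}2\,dy\right)h .
\end{gathered}
\end{equation}
Introduce the vector
\[
X=\left((\nu+1)m-zv,\ \ \nu m+zv,\ \ r^{3/2}h\right)^T .
\]
At each point it is an invertible linear function of $(m,m_x,m_{xx})$, and $|X|$ is comparable to $|m|+r|v|+r^{3/2}|h|$. Hence the error in $dm$ is $O(r^{-3/2}|X|)$, while the errors in $dv$ and $dh$ are $O(r^{-3}|X|)$. Therefore \eqref{diff} yields
\begin{equation}\label{X}
dX=(D^{-1}dD+R)X,\qquad D=\operatorname{diag}\left(z^{-\nu},\,z^{\nu+1},\,r^{3/2}e^{-3x+3iy/2}\right).
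\end{equation}
Here $R$ is a matrix of smooth one-forms, independent of $m$, with $|R|\le Cr^{-3/2}$. Note that $D^{-1}dD$ does not depend on the branch of $z^\nu$. Since \eqref{X} is the system $d\Psi=(A\,dx+B\,dy)\Psi$ in a new basis, a solution of \eqref{X} along a path is the restriction of a unique global solution of \eqref{lax}.

\emph{Step 2. Integration around a large circle.} Let $\Gamma_\rho^+$ be the path which runs along the real axis from $-\infty$ to $-\rho$, and then along the upper half of the circle $r=\rho$ to the point $\rho$. Define $\Gamma_\rho^-$ in the same way using the lower half. On each path we continue $z^\nu$ from $\arg z=\pi$ on the negative axis.

Along both paths, $r$ is nonincreasing and $x$ is nondecreasing. Thus the entries of
\[
M:=z^\nu D=\operatorname{diag}\left(1,\,z^{2\nu+1},\,z^\nu r^{3/2}e^{-3x+3iy/2}\right)
\]
are nonincreasing in modulus. Parametrize the path by arc length, let $e_1=(1,0,0)^T$, and consider the equation
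\begin{equation}\label{volt}
Y(t)=e_1+\int_{-\infty}^tM(t)M(s)^{-1}R(s)Y(s)\,ds .
\end{equation}
We have $\|M(t)M(s)^{-1}\|\le1$ for $s\le t$, and $\int_{\Gamma_\rho^\pm}|R|\le C\rho^{-1/2}$. So for large $\rho$, the contraction principle gives a unique bounded solution, and $|Y-e_1|\le C\rho^{-1/2}$. Differentiating \eqref{volt} shows that $X=z^{-\nu}Y$ solves \eqref{X} along the path.

Any two of these paths share a half-line, and on it the two solutions agree, by uniqueness for \eqref{volt}. Hence they are all restrictions of \emph{one} global solution of \eqref{lax}. For this solution and all large $r$,
\begin{equation}\label{Xasy}
X=z^{-\nu}\left(e_1+O(r^{-1/2})\right),\qquad0\le\arg z\le2\pi .
\end{equation}

\emph{Step 3. Conclusion.} On the positive real axis, \eqref{Xasy} holds both with $\arg z=0$ and with $\arg z=2\pi$. Letting $r\to\infty$, we get $e^{2\pi i\nu}=1$, so $\nu$ is an integer.

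Next, \eqref{Xasy} gives $(2\nu+1)m=X_1+X_2=z^{-\nu}(1+o(1))$, as well as $v=O(r^{-\nu-1})$ and $h=O(r^{-\nu-2})$. After multiplying the solution by $2\nu+1$, we obtain \eqref{masy}. In particular $(m,m_x,m_{xx})$ is bounded. Since $A$ and $B$ have bounded derivatives of all orders, so does $m$.
\end{proof}

\section{Darboux transformation and the structure of the tau function}

\subsection{Lowering the index}

Let $u$ be a lump type solution with index $k\ge1$, and let $\psi=e^{x+iy/2}m$ be given by Proposition \ref{eig}. Define
\[
\Omega(x,y)=\int_{-\infty}^x|\psi(s,y)|^2\,ds,\qquad
\omega=e^{-2x}\Omega=\int_0^\infty e^{-2s}|m(x-s,y)|^2\,ds .
\]
On each horizontal line, $\psi$ is a nontrivial solution of a linear ODE, so its zeros are isolated. Thus $\omega>0$. The function $\omega$ and all its derivatives are bounded. Using \eqref{masy}, the inequality $1+r\le(1+s)(1+|z-s|)$ and dominated convergence, we obtain
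\begin{equation}\label{om}
\omega=\tfrac12r^{-2k}(1+o(1)),\qquad\omega_x=O(r^{-2k-1}),\qquad\omega_{xx}=O(r^{-2k-2}).
\end{equation}
Set
\[
\tilde\phi=\phi+\ln(2\omega),\qquad\tilde u=2\tilde\phi_{xx},\qquad\chi=\psi/\Omega,
\]
and let $\tilde S,\tilde L$ be the operators associated with $\tilde\phi$.

\begin{proposition}\label{desc}
The function $\tilde u$ is a lump type solution with index $k-1$ and tau function $\tilde\tau=2\omega\tau$. Moreover, $\tilde S\chi=0$.
\end{proposition}

\begin{proof}
Since $u$ is real, every solution of $Sf=0$ satisfies
\begin{equation}\label{cons}
(f\bar\psi)_y=\tfrac i2\left(f_x\bar\psi-f\bar\psi_x\right)_x .
\end{equation}
Taking $f=\psi$ and integrating from $x=-\infty$, we get $\Omega_y=\frac i2(\psi_x\bar\psi-\psi\bar\psi_x)$. Together with $\Omega_x=|\psi|^2$, this gives
\begin{equation}\label{id1}
(\Omega_{xx}-2i\Omega_y)\psi-2\Omega_x\psi_x=0 .
\end{equation}
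Similarly, we integrate the identity $4|\psi|^2=-2\operatorname{Re}(\bar\psi L\psi)$. Since $\operatorname{Re}b=a_x/2$, the result is
\begin{equation}\label{id2}
\begin{aligned}
4\Omega&=|\psi_x|^2-\bar\psi\psi_{xx}-\psi\bar\psi_{xx}-a|\psi|^2\\
&=\tfrac12\Omega_{xxx}-3i\Omega_{xy}-3\bar\psi\psi_{xx}-a|\psi|^2 .
\end{aligned}
\end{equation}

Let $w=\ln\Omega$. Then $\chi=e^{-w}\psi$, and $\tilde\phi$ has the same second derivatives as $\phi+w$. By \eqref{id1},
\[
\Omega\tilde S\chi=S\psi+\Omega^{-1}\big[(\Omega_{xx}-2i\Omega_y)\psi-2\Omega_x\psi_x\big]=0 .
\]
By \eqref{id1} and \eqref{id2},
\begin{align*}
\Omega\tilde L\chi-L\psi
&=-3w_x\psi_{xx}+3w_x^2\psi_x+\left(\tfrac12w_{xxx}-w_x^3-aw_x-3iw_{xy}\right)\psi\\
&=\frac\psi\Omega\Big[\tfrac12\Omega_{xxx}-3i\Omega_{xy}-3\bar\psi\psi_{xx}-a|\psi|^2\Big]\\
&\qquad-\frac{3\Omega_x}{2\Omega^2}\Big[(\Omega_{xx}-2i\Omega_y)\psi-2\Omega_x\psi_x\Big]=4\psi .
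\end{align*}
Hence $\tilde L\chi=2\chi$, and so $[\tilde S,\tilde L]\chi=0$. Since $\chi\neq0$ on a dense set, \eqref{comm} gives $\partial_xE(\tilde\phi)=0$. One more differentiation in $x$ shows that $\tilde u$ solves \eqref{B}. It is real and smooth, and $\tilde u=u+2(\ln\omega)_{xx}=O(r^{-2})$ by \eqref{om}. Thus $\tilde u$ is of lump type.

Let $\phi^*$ and $n^*$ be given by Proposition \ref{pot} applied to $\tilde u$. By \eqref{phi} and \eqref{om},
\[
\tilde\phi-\phi^*=\big(k(k+1)-2k-2n^*\big)\ln r+o(1).
\]
The left hand side is affine on each horizontal line, because $\tilde\phi_{xx}=\phi^*_{xx}$. This forces $2n^*=(k-1)k$ and $\tilde\phi=\phi^*$, which completes the proof.
\end{proof}

For example, the lump has $\tau=r^2+\frac14$ and $k=1$. In this case $m=(\bar z-\frac12)/\tau$ and $\omega=1/(2\tau)$, so $\tilde\tau=1$.

\subsection{The tau function is a polynomial}

Call a smooth function \emph{tempered} if it and each of its derivatives grow at most polynomially. Let $\cF(u)$ be the space of solutions of $Sf=0$ of the form $f=e^{-x+iy/2}g$ with $g$ tempered. For $f_1,\dots,f_N\in\cF(u)$, define the functions
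\[
\langle f_j,f_l\rangle=\int_x^\infty(f_j\bar f_l)(s,y)\,ds,\qquad
G(f_1,\dots,f_N)=e^{2Nx}\det\big(\langle f_j,f_l\rangle\big),
\]
with $G=1$ when $N=0$.

\begin{lemma}\label{step}
Let $u$ and $\tilde u$ be as in Proposition \ref{desc}. For any $N\ge0$ and $f_1,\dots,f_N\in\cF(u)$, there are $\tilde f_0,\dots,\tilde f_N\in\cF(\tilde u)$ such that
\[
2\tau\,G(f_1,\dots,f_N)=\tilde\tau\,G(\tilde f_0,\dots,\tilde f_N).
\]
\end{lemma}

\begin{proof}
Take $\tilde f_0=\chi=e^{-x+iy/2}m/\omega$. It belongs to $\cF(\tilde u)$ by \eqref{om} and Proposition \ref{desc}. For $j\ge1$, \eqref{cons} shows that there is a function $I_j$ on $\R^2$ with
\[
\partial_xI_j=f_j\bar\psi,\qquad\partial_yI_j=\tfrac i2\left(\bar\psi\,\partial_xf_j-f_j\bar\psi_x\right).
\]
The exponential factors cancel in these products, so $I_j$ is tempered. Put $\tilde f_j=f_j-I_j\chi$. Since $\tilde S=S+2w_{xx}$, $(2i\partial_y+\partial_x^2)I_j=2f_j\bar\psi_x$ and $\bar\psi\chi=w_x$, we have
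\[
\tilde S\tilde f_j=2w_{xx}f_j-2f_j\bar\psi_x\chi-2f_j\bar\psi\chi_x=0 .
\]
Hence $\tilde f_j\in\cF(\tilde u)$. For $j,l\ge1$, the definitions give
\[
|\chi|^2=-\Big(\frac1\Omega\Big)_x,\qquad
\tilde f_j\bar\chi=\Big(\frac{I_j}\Omega\Big)_x,\qquad
\tilde f_j\overline{\tilde f_l}=f_j\bar f_l-\Big(\frac{I_j\bar I_l}\Omega\Big)_x .
\]
As $\Omega$ grows exponentially when $x\to+\infty$, it follows that
\[
\langle\chi,\chi\rangle=\frac1\Omega,\qquad
\langle\tilde f_j,\chi\rangle=-\frac{I_j}\Omega,\qquad
\langle\tilde f_j,\tilde f_l\rangle=\langle f_j,f_l\rangle+\frac{I_j\bar I_l}\Omega .
\]
In the Gram matrix of $\tilde f_0,\dots,\tilde f_N$, add $I_j$ times row $0$ to row $j$. That row becomes $(0,\langle f_j,f_1\rangle,\dots,\langle f_j,f_N\rangle)$. Therefore $G(\tilde f_0,\dots,\tilde f_N)=\omega^{-1}G(f_1,\dots,f_N)$, and the lemma follows from $\tilde\tau=2\omega\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
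By Proposition \ref{eig}, the index of $u$ is an integer $k\ge0$. If $k=0$, then $u=0$ and we take $\tau=1$. Otherwise, apply Proposition \ref{desc} and Lemma \ref{step} $k$ times, starting with $N=0$. We arrive at the zero solution, whose tau function is $1$. Hence $2^k\tau=G(f_1,\dots,f_k)$ for some $f_j=e^{-x+iy/2}g_j\in\cF(0)$. That is,
\begin{equation}\label{gram}
\tau=2^{-k}\det\left(\int_0^\infty e^{-2s}(g_j\bar g_l)(x+s,y)\,ds\right)_{1\le j,l\le k},
\end{equation}
where the functions $g_j$ are tempered solutions of
\begin{equation}\label{free}
2ig_y-2g_x+g_{xx}=0 .
\end{equation}
The symbol $-2\xi_2-2i\xi_1-\xi_1^2$ of this equation vanishes only at the origin. By the Liouville property, each $g_j$ is a polynomial. So are the entries in \eqref{gram}, and so is $\tau$.

By \eqref{phi}, $\tau=r^{k(k+1)}(1+o(1))$, so the degree of $\tau$ is exactly $k(k+1)$. Finally, $\int u^2=32\pi n=16\pi k(k+1)$. Undoing the rescaling of Section 2 gives the theorem.
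\end{proof}

We close with the consequence for ground states. If $k=1$, then $g_1$ in \eqref{gram} has degree one, and by \eqref{free} it is a multiple of $\bar z+c$ for some $c\in\mathbb{C}$. Evaluating the integral gives $\tau=|\bar z+c+\frac12|^2+\frac14$. In the original variables this is a multiple of a translate of $x^2+y^2+3$. By \cite{dBS1,dBS2}, finite energy solutions of \eqref{Bous} are smooth and satisfy \eqref{decay} with $\alpha=1$, and the Pohozaev identities show that their action equals $\frac13\int u^2$. Therefore the nonzero solutions of least action are exactly the translates of the lump.

\end{document}
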